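\documentclass[smallextended,numbook,envcountsame,envcountreset]{svjour3}

\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\smartqed

\begin{document}
\title{The Optimal Weak Order Of Splitting Schemes For Da Prato-Zabczyk Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Optimal Weak Order Of Splitting Schemes For SPDEs}
\institute{}
\maketitle

\begin{abstract}
We determine the best weak order that splitting schemes can attain for semilinear stochastic evolution equations with smooth Lipschitz coefficients and finitely many Brownian motions. The linear part $A$ may generate any strongly continuous semigroup. If the data have the regularity of $\theta$ powers of $A$, the Ninomiya-Victoir scheme has order $\min(\theta,2)$, and one uniform random number per step raises this to $\min(1+\theta,2)$. Extrapolation yields order $\theta$ on fixed grids. With Poisson times it yields every order, without any spatial regularity. Matching lower bounds hold for all splitting methods of the respective type. The results apply to the HJM equation with nonsmooth initial curves.
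\end{abstract}

\section{Introduction}

A splitting scheme can be run on any equation whose pieces we know how to solve, but the theorems that guarantee its rate ask for much more. A forward rate curve built from market data usually has kinks, for example, while the known second order estimates for the HJM equation need several derivatives of that curve. One would like to know which of these hypotheses belong to the problem and which to the proof, and whether a better splitting can do without them.

We answer both questions for the equation
\begin{equation}\label{eq:spde}
\dd x(t,x_0)=\bigl(Ax(t,x_0)+\alpha(x(t,x_0))\bigr)\dd t+\sum_{j=1}^d\sigma_j(x(t,x_0))\,\dd W^j_t
\end{equation}
on a separable Hilbert space $X$. Its Markov semigroup is $P_tf(x_0):=\E[f(x(t,x_0))]$. Let $\alpha_0:=\alpha-\frac12\sum_jD\sigma_j\,\sigma_j$, and let $P^0_t,\dots,P^d_t$ be the Markov semigroups of
\begin{equation}\label{eq:split}
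\dd z^0=(Az^0+\alpha_0(z^0))\,\dd t,\qquad \dd z^j=\sigma_j(z^j)\circ\dd W^j_t,\quad j=1,\dots,d.
\end{equation}
Put $N_h:=\frac12(P^1_h\dotsm P^d_h+P^d_h\dotsm P^1_h)$. The Euler splitting, the Ninomiya-Victoir splitting \cite{NV} and a randomised version of the latter are
\begin{equation}\label{eq:schemes}
\begin{gathered}
Q^{\mathrm{E}}_h:=P^0_hP^1_h\dotsm P^d_h,\qquad Q^{\mathrm{NV}}_h:=P^0_{h/2}N_hP^0_{h/2},\\
Q^{\mathrm{R}}_h:=\frac1h\int_0^hP^0_\tau N_hP^0_{h-\tau}\,\dd\tau .
\end{gathered}
\end{equation}

D\"orsek and Teichmann \cite[Section~7]{DT10} proved that $Q^{\mathrm{NV}}$ has weak order two for $\mathrm{C}^6$ coefficients and test functions. They assume that $A$ has a compact resolvent and generates a pseudocontractive semigroup, and they measure the error in a weighted supremum norm on $\dom A^{\ell}$ with $\ell\ge4$. In \cite[Section~3]{DT13} they obtain order $p$ at the cost of $p+1$ powers of $A$, so three for $Q^{\mathrm{NV}}$, using contraction semigroups on a compactly embedded scale of spaces. Cubature methods are treated in the same framework in \cite{DTV}.

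We remove compactness and pseudocontractivity and find the exact price of spatial regularity. Suppose that $x_0$ lies in the domain $X_\theta$ of the $\theta$-th power of $\omega-A$, and that the coefficients act smoothly on $X_\gamma$ for $0\le\gamma\le\theta$. For every $\theta\ge0$, the best possible weak order in terms of the number of steps is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & positive weights & signed weights\\ \hline
fixed time grid & $\min(\theta,2)$ & $\theta$\\
random times & $\min(1+\theta,2)$ & every order
\end{tabular}
\end{center}
The first column is attained by $Q^{\mathrm{NV}}$ and $Q^{\mathrm{R}}$ (Theorem~\ref{thm:nv}), and the second by extrapolation (Theorems~\ref{thm:poisson} and~\ref{thm:grid}). Theorems~\ref{thm:lowergrid} and~\ref{thm:lowerpos} show that no splitting method of the respective type does better. In particular, $Q^{\mathrm{NV}}$ needs exactly two powers of $A$ to reach order two, and $Q^{\mathrm{R}}$ needs exactly one. Random times combined with signed weights need none. The lower right entry thus holds on all of $X$, under no assumption other than smoothness of the coefficients and of the test function.

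A finite dimensional example shows what is at stake.

\begin{example}
Let $X=\R\times\mathbb{C}$, $A(u,z)=(0,2\pi\ii nz)$, $\alpha=0$, $d=1$ and $\sigma_1=(1,n^{-\theta})$, so that $\sigma_1$ is bounded in $X_\theta$ uniformly in $n$. For $f(u,z)=u\operatorname{Re}z$,
\[
P_1f(0)=n^{-\theta}\int_0^1\cos(2\pi nr)\,\dd r=0 .
\]
The scheme $Q^{\mathrm{NV}}_{1/n}$ replaces this integral by the midpoint rule and returns $-n^{-\theta}$. The scheme $Q^{\mathrm{R}}_{1/n}$ replaces it by stratified sampling and returns $0$. In general, randomisation removes this resonance from the terms of the expansion that are linear in the noise generator. The quadratic terms keep a bias, and positive weights cannot cancel it.
\end{example}

Several of our tools are known. We use the mild It\^o formula of Da Prato, Jentzen and R\"ockner \cite{DJR}, which Cox, Jentzen and Lindner \cite{CJL} applied to weak errors in the absence of smoothing. Products of semigroups are expanded as by Hansen and Ostermann \cite{HO}, and the splitting error is read as a quadrature error as by Jahnke and Lubich \cite{JL}. Strong rates for general semigroups are studied in \cite{KV}. For stochastic wave equations with trace class noise, Cui, Jin, Liu and Sheng \cite{CJLS} recently proved that an extrapolated exponential Euler scheme has the sharp weak order $\theta\in(1,2]$. This is the closest precursor of the first row of the table.

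Random product formulas go back to Kurtz \cite{Kurtz}, and randomised quadrature was used for strong approximation of SPDEs by Kruse and Wu \cite{KW}. For bounded Hamiltonians, a randomly shifted step as in $Q^{\mathrm{R}}$ appears in \cite{KG}, and Campbell's random formula \cite{Campbell} is extrapolated in \cite{Watson,Wang}. Extrapolation of weak schemes on fixed grids is classical \cite{TT,OTV}. Alfonsi and Bally \cite{AB} reach every order with random grids and signed weights. They start from a scheme with local error $O(h^{1+\varepsilon})$, which by Theorem~\ref{thm:lowergrid} a fixed splitting step does not have when $\theta=0$. The barrier at order two for positive steps is due to Sheng \cite{Sheng} and Suzuki \cite{Suzuki}; see also \cite{BC}, and \cite{Zhang} for randomised formulas.

As in \cite{DT10}, the noise is finite dimensional, the coefficients are globally Lipschitz, and the weights are polynomial. We do not treat the exponential weights of \cite{DT13}.

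\section{Weighted Spaces And Stability}

Fix $T>0$. Let $A$ generate a strongly continuous semigroup with $\nm{S_t}\le Me^{(\omega-1)t}$, where $\omega\ge1$. For $\gamma\ge0$, let $X_\gamma:=\dom(\omega-A)^\gamma$ with norm $\nm{x}_\gamma:=\nm{(\omega-A)^\gamma x}$. This is a separable Hilbert space, on which $S_t$ is strongly continuous with the same bound. We need two facts about fractional powers \cite[Section~II.5]{EN}:
\begin{align}
\nm{(S_t-I)x}_\gamma&\le Ct^\eta\nm{x}_{\gamma+\eta}&&(0\le\eta\le1,\ t\le T),\label{eq:holder}\\
\nm{x}_\gamma&\le C\nm{x}^{1-\gamma/\theta}\nm{x}_\theta^{\gamma/\theta}&&(0\le\gamma\le\theta,\ \theta>0).\label{eq:moment}
\end{align}

For $s\ge0$, set $\psi_{\theta,s}(x):=(1+\nm{x}_\theta^2)^{s/2}$ and $\nm{g}_{\psi_{\theta,s}}:=\sup_{X_\theta}\lvert g\rvert/\psi_{\theta,s}$. Let $\cP^k_s$ be the space of all $f\in\mathrm{C}^k(X)$ with
\[
\nm{f}_{k,s}:=\max_{0\le j\le k}\,\sup_{x\in X}\psi_{0,s}(x)^{-1}\nm{D^jf(x)}<\infty .
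\]

\begin{definition}
We consider the following conditions on the coefficients.
\begin{description}
\item[$(\mathrm{S}_k)$] $\alpha,\sigma_j\in\mathrm{C}^k(X;X)$, and their derivatives of orders $1,\dots,k$ are bounded.
\item[$(\mathrm{R}_\theta)$] For each positive $\gamma\in\{\theta-1,\theta\}$, the fields $\alpha,\alpha_0,\sigma_j$ restrict to Lipschitz maps $X_\gamma\to X_\gamma$.
\item[$(\mathrm{R}^+_\theta)$] $(\mathrm{R}_\theta)$ holds, and $\nm{D^2V(x)(v,v)}_\theta\le C(1+\nm{x}_\theta)\nm{v}_\theta^2$ for all $x,v\in X_\theta$ and $V\in\{\alpha,\alpha_0,\sigma_j\}$.
\item[$(\mathrm{R}^\infty_\theta)$] For each $\gamma\in[0,\theta]$, the fields $\alpha_0$, $\sigma_j$, $D\sigma_j\,\sigma_j$ restrict to smooth maps $X_\gamma\to X_\gamma$ whose derivatives of every order $\ge1$ are bounded.
\end{description}
\end{definition}

\begin{remark}
Condition $(\mathrm{R}_0)$ is void, and $(\mathrm{R}_0^+)$ follows from $(\mathrm{S}_3)$. Condition $(\mathrm{R}_2)$ is the Lipschitz hypothesis of \cite{DT10}, restricted to $\dom A$ and $\dom A^2$. That paper lists it for $\alpha$ and $\sigma_j$, and uses it for $\alpha_0$ as well when its stability theorem is applied to $P^0_t$. The table in the introduction refers to $(\mathrm{R}^\infty_\theta)$, which implies all the other conditions up to level $\theta$.
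\end{remark}

We always assume $(\mathrm{S}_k)$ for some $k\ge2$. Then $\alpha_0$ and its derivatives up to order $k-1$ grow at most linearly, so \eqref{eq:spde} and \eqref{eq:split} have unique global mild solutions. Constants $C$ depend on $T$, $M$, $\omega$, $d$, the exponents involved and the bounds on the coefficients. They do not otherwise depend on $A$ or $X$. All identities between functions are meant pointwise. We never use strong continuity of $P_t$, and this is why compactness plays no role.

The first lemma is standard, see \cite[Theorem~7.3.6]{DPZ} and \cite{AJKW}. We recall the argument to show that it applies to every semigroup $S_t$.

\begin{lemma}\label{lem:smooth}
Under $(\mathrm{S}_k)$, we have $P_t\psi_{0,s}\le C\psi_{0,s}$ and $\nm{P_tf}_{k,s}\le C\nm{f}_{k,s}$ for $t\le T$.
\end{lemma}
\begin{proof}
The moment bound follows from the Burkholder and Gronwall inequalities. Write $x_t=x(t,x_0)$, $\sigma_0=\alpha$ and $W^0_t=t$. The same inequalities show that the solution of
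\[
\zeta_t=S_tv+\sum_{j=0}^d\int_0^tS_{t-r}\bigl(D\sigma_j(x_r)\zeta_r+\varphi^j_r\bigr)\dd W^j_r
\]
satisfies $\sup_{t\le T}\nm{\zeta_t}_{L^p}^2\le C\nm{v}^2+C\sum_j\int_0^T\nm{\varphi_r^j}_{L^p}^2\dd r$ for $p\ge2$.

The $m$-th formal derivative $\zeta^m(x_0;v_1,\dots,v_m)$ of $\zeta^0=x_t$ solves such an equation. For $m=1$ we have $\varphi^j=0$. For $m\ge2$ we have $v=0$, and $\varphi^j$ is a sum of terms $D^l\sigma_j(x_r)(\zeta^{m_1},\dots,\zeta^{m_l})$ with $l\ge2$ and $m_1+\dots+m_l=m$. Induction and H\"older's inequality give $\nm{\zeta^m_t}_{L^p}\le C\prod_i\nm{v_i}$.

The differences $\zeta^m(x_0+w)-\zeta^m(x_0)$ and $\zeta^{m-1}(x_0+w)-\zeta^{m-1}(x_0)-\zeta^m(x_0;\cdot,w)$, $1\le m\le k$, solve the same equation with $v=0$. Their forcing terms are $o(1)$ and $o(\nm{w})$, respectively, in $L^2(0,T;L^p)$, uniformly over unit vectors $v_i$. This follows inductively from Taylor's formula, H\"older's inequality and dominated convergence, because $D^l\sigma_j$ is bounded and continuous. Hence $x_0\mapsto x_t$ is $\mathrm{C}^k$ into every $L^p$ with bounded derivatives, and the chain rule finishes the proof.
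\qed\end{proof}

Without pseudocontractivity, the factors of a splitting cannot be estimated one by one. We estimate the whole product instead.

\begin{lemma}\label{lem:stable}
Assume $(\mathrm{R}_\theta)$. If $0\le b_i\le T$ and $\sum_{i:j_i=0}b_i\le T$, then
\[
P^{j_1}_{b_1}\dotsm P^{j_N}_{b_N}\psi_{\theta,s}\le C\exp\bigl(C(b_1+\dots+b_N)\bigr)\psi_{\theta,s}\quad\text{on $X_\theta$.}
\]
\end{lemma}
\begin{proof}
Let $y_0\in X_\theta$, and let $y_i$ be the state after the first $i$ substeps. A drift step has the form $y_i=S_{b_i}y_{i-1}+R_i$ with $\nm{R_i}_\theta\le Cb_i(1+\nm{y_{i-1}}_\theta)$, by linear growth of $\alpha_0$ on $X_\theta$. A noise step evaluates the flow of $\sigma_{j_i}$ at an independent time $\xi_i\sim\mathcal{N}(0,b_i)$. As $\sigma_{j_i}$ is Lipschitz on $X_\theta$, it has the form $y_i=y_{i-1}+M_i+R_i$ with
\[
M_i=\xi_i\sigma_{j_i}(y_{i-1}),\qquad\nm{R_i}_\theta\le C\xi_i^2e^{C\lvert\xi_i\rvert}(1+\nm{y_{i-1}}_\theta).
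\]
Set $M_i=0$ for drift steps, and let $t_i\le T$ be the drift time used in the first $i$ steps. Then $y_m=S_{t_m}y_0+\sum_{i\le m}S_{t_m-t_i}(M_i+R_i)$.

Let $u_m$ be the $L^p$ norm of $1+\nm{y_m}_\theta$, where $p=\max(s,2)$. Burkholder's inequality in $X_\theta$ gives, with some $C_1\ge1$,
\[
u_m\le C_1\Bigl(u_0+\sum_{i\le m}b_iu_{i-1}+\Bigl(\sum_{i\le m}b_iu_{i-1}^2\Bigr)^{1/2}\Bigr).
\]
With $\Lambda_i=b_1+\dots+b_i$, we have $\sum_{i\le m}b_ie^{\kappa\Lambda_{i-1}}\le e^{\kappa\Lambda_m}/\kappa$ for every $\kappa>0$. If $2C_1(\kappa^{-1}+(2\kappa)^{-1/2})\le1$, induction yields $u_m\le2C_1u_0e^{\kappa\Lambda_m}$.
\qed\end{proof}

Next we expand around the transport semigroup $U_tg:=g\circ S_t$, so that $A$ never appears. Put
\[
B_0g:=Dg\,\alpha_0,\qquad B_jg:=\tfrac12Dg\,(D\sigma_j\,\sigma_j)+\tfrac12D^2g(\sigma_j,\sigma_j),
\]
and let $B_*:=B_1+\dots+B_d$ and $B:=B_0+B_*$. The first order coefficients of $B_*$ and $B$ are $a:=\alpha-\alpha_0$ and $\alpha$. Each of these operators maps $\cP^{m+2}_s$ boundedly to $\cP^m_{s+2}$ if $m+2\le k$, and $U_t$ is bounded on every $\cP^m_s$, uniformly in $t\le T$.

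For $g\in\cP^2_s$, It\^o's formula applied to $r\mapsto g(S_{t-r}x(r,x_0))$, as in \cite{DJR}, and to the analogous processes for \eqref{eq:split} gives
\begin{equation}\label{eq:ito}
\begin{aligned}
P_tg&=U_tg+\int_0^tP_rBU_{t-r}g\,\dd r,\\
P^0_tg&=U_tg+\int_0^tP^0_rB_0U_{t-r}g\,\dd r,\qquad P^j_tg=g+\int_0^tP^j_rB_jg\,\dd r\quad(j\ge1).
\end{aligned}
\end{equation}
Iterating these formulas produces a formal series for each semigroup. The \emph{degree} of a term is the number of factors $B$ or $B_j$ that it contains.

\begin{lemma}\label{lem:expand}
Let $2m\le k$ and $g\in\cP^{2m}_s$. Apply $P_t$, or a product of a fixed number of operators $P^j_t$ with total drift time at most $T$, to $g$, where all times are at most $h\le T$. The result equals the sum of the terms of degree less than $m$ in the product of the formal series, up to a remainder of $\psi_{0,s+2m}$-norm at most $Ch^m\nm{g}_{2m,s}$.
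\end{lemma}
\begin{proof}
Iterate \eqref{eq:ito} $m$ times in the rightmost factor. The remainder has the required bound, and keeps it under the other factors by Lemmas~\ref{lem:smooth} and~\ref{lem:stable}. An explicit term of degree $l<m$ is an integral, with total mass at most $h^l$, of functions bounded in $\cP^{2m-2l}_{s+2l}$. Expand the next factor $m-l$ times on these functions, and continue to the left.
\qed\end{proof}

\section{The Ninomiya-Victoir Splitting With Fixed And Random Times}

In this section we assume $(\mathrm{S}_6)$. The H\"older exponent $\eta$ of the second degree terms will be
\begin{equation}\label{eq:eta}
\eta=\begin{cases}\theta-1&\text{if $1<\theta\le2$ and $(\mathrm{R}_\theta)$ holds,}\\ \theta&\text{if $0<\theta\le1$ and $(\mathrm{R}^+_\theta)$ holds,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:fields}
Let $\eta>0$, $V\in\{\alpha,\alpha_0,a,\sigma_j\}$ and $x,v\in X_\theta$. Then
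\begin{gather*}
\nm{V(x)}_\eta\le C(1+\nm{x}_\theta),\qquad\nm{DV(x)v}_\eta\le C\nm{v}_\theta,\\
\nm{D^2V(x)(v,v)}_\eta\le C(1+\nm{x}_\theta)\nm{v}_\theta^2 .
\end{gather*}
\end{lemma}
\begin{proof}
The field $V$ is Lipschitz on $X_\eta$, which gives the first bound. The difference quotients defining $DV(x)v$ converge in $X$ and are bounded in $X_\eta$, so the second bound follows by weak compactness. The third bound is assumed if $\eta=\theta$.

Let therefore $\eta=\theta-1$ and $\nm{v}_\theta=1$. For $0<\varepsilon\le1$, set
\[
\delta_\varepsilon:=\varepsilon^{-2}\bigl(V(x+\varepsilon v)-2V(x)+V(x-\varepsilon v)\bigr).
\]
Taylor's formula gives $\nm{\delta_\varepsilon-D^2V(x)(v,v)}\le C\varepsilon^2(1+\nm{x})$, and the Lipschitz property gives $\nm{\delta_\varepsilon}_\theta\le C/\varepsilon$. By \eqref{eq:moment},
\[
\nm{\delta_\varepsilon-\delta_{\varepsilon/2}}_{\theta-1}\le C(1+\nm{x})\,\varepsilon^{(3-\theta)/\theta}.
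\]
This is summable over $\varepsilon=1,\frac12,\frac14,\dots$, and $\nm{\delta_1}_{\theta-1}\le C$.
\qed\end{proof}

In the next two lemmas, $\nm{g}_{6,s}\le1$ and $0<h\le T$. Remainders are measured in the $\psi_{\theta,s+6}$-norm, and we write $F(r):=U_rB_*U_{h-r}g$ for $0\le r\le h$.

\begin{lemma}\label{lem:local}
If $\tau$ is a random variable with values in $[0,h]$ and mean $h/2$, then
\[
P_hg-\E[P^0_\tau N_hP^0_{h-\tau}g]=\int_0^hF(r)\,\dd r-h\,\E[F(\tau)]+O(h^{2+\eta}).
\]
\end{lemma}
\begin{proof}
We first show that for $L,L'\in\{B,B_0,B_*\}$ and $0\le r_i\le h$,
\begin{equation}\label{eq:second}
U_{r_1}LU_{r_2}L'U_{r_3}g=LL'g+O(h^\eta).
\end{equation}
This is clear if $\eta=0$. Otherwise, write the difference as
\[
(U_{r_1}-I)LU_{r_2}L'U_{r_3}g+L(U_{r_2}-I)L'U_{r_3}g+LL'(U_{r_3}-I)g .
\]
Each summand has the form $K(U_r-I)w$. Here $K$ is a product of $l=0,1,2$ of the operators $L,L'$, and $w$ is bounded in $\cP^{2l+1}_{s+4-2l}$.

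By the product rule, $Kw(x)$ is a finite sum of terms $D^mw(x)(v_1,\dots,v_m)$ with $m\le2l$. Each $v_i$ is one of $V(x)$, $DV(x)V'(x)$ and $D^2V(x)(\sigma_j(x),\sigma_j(x))$, with $V,V'$ as in Lemma~\ref{lem:fields}. That lemma gives $\prod_i\nm{v_i}_\eta\le C(1+\nm{x}_\theta)^{2l}$. The corresponding term of $KU_rw(x)$ is $D^mw(S_rx)(S_rv_1,\dots,S_rv_m)$. By \eqref{eq:holder}, the two terms differ by at most $Cr^\eta\psi_{\theta,s+5}(x)$. This proves \eqref{eq:second}.

Now apply Lemma~\ref{lem:expand} with $m=3$. The terms of $N_h$ up to degree two are $I+hB_*+\frac12h^2B_*^2$. Using \eqref{eq:second} in all terms of degree two, we obtain
\begin{align*}
P_hg&=U_hg+\int_0^hU_rBU_{h-r}g\,\dd r+\tfrac12h^2B^2g+O(h^{2+\eta}),\\
P^0_\tau N_hP^0_{h-\tau}g&=U_hg+\int_0^hU_rB_0U_{h-r}g\,\dd r+hF(\tau)+\tfrac12h^2(B_0^2+B_*^2)g\\
&\qquad+h\tau B_0B_*g+h(h-\tau)B_*B_0g+O(h^{2+\eta}).
\end{align*}
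As $\E[\tau]=h/2$, the terms of degree two agree in expectation.
\qed\end{proof}

\begin{lemma}\label{lem:midpoint}
If $0<\theta\le2$ and $(\mathrm{R}_\theta)$ holds, then $\int_0^hF(r)\,\dd r-hF(h/2)=O(h^{1+\theta})$.
\end{lemma}
\begin{proof}
Fix $x\in X_\theta$ and put $v_V(r):=S_{h-r}V(S_rx)$ for $V\in\{a,\sigma_j\}$. Then
\[
F(r)(x)=Dg(S_hx)v_a(r)+\tfrac12\sum_jD^2g(S_hx)\bigl(v_{\sigma_j}(r),v_{\sigma_j}(r)\bigr),
\]
and the base point $S_hx$ does not depend on $r$. If $\theta\le1$, then \eqref{eq:holder} gives $\nm{v_V(r)-V(x)}\le Ch^\theta(1+\nm{x}_\theta)^2$. Hence $F$ is constant in $r$ up to $O(h^\theta)$.

If $\theta>1$, write
\[
v_V(r)=V(S_rx)+(S_{h-r}-I)V(x)+(S_{h-r}-I)\bigl(V(S_rx)-V(x)\bigr).
\]
By \eqref{eq:holder} and the Lipschitz property on $X_{\theta-1}$, the last term has norm at most $Ch^{\theta-1}\nm{S_rx-x}_{\theta-1}\le Ch^\theta\nm{x}_\theta$. Moreover, \eqref{eq:holder} implies $\nm{S_ry-y-rAy}\le Cr^\theta\nm{y}_\theta$. Apply this to $y=x$ and $y=V(x)$, and expand $V$ to first order at $x$. This yields
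\[
\nm{v_V(r)-V(x)-rDV(x)Ax-(h-r)AV(x)}\le Ch^\theta(1+\nm{x}_\theta)^3 .
\]
Products of two terms of order $h$ are $O(h^2)$, so $F$ is affine in $r$ up to $O(h^\theta)$. The midpoint rule is exact for affine functions.
\qed\end{proof}

\begin{theorem}\label{thm:nv}
Assume $(\mathrm{S}_6)$, and let $f\in\cP^6_s$ and $nh\le T$.
\begin{enumerate}
\item If $0<\theta\le2$ and $(\mathrm{R}_\theta)$ holds, then
\[
\nm{P_{nh}f-(Q^{\mathrm{NV}}_h)^nf}_{\psi_{\theta,s+6}}\le Ch^\theta\nm{f}_{6,s}.
\]
\item If $0\le\theta\le1$ and $(\mathrm{R}^+_\theta)$ holds, then
\[
\nm{P_{nh}f-(Q^{\mathrm{R}}_h)^nf}_{\psi_{\theta,s+6}}\le Ch^{1+\theta}\nm{f}_{6,s}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), take $\tau=h/2$ in Lemma~\ref{lem:local}. As $2+\eta\ge1+\theta$, Lemma~\ref{lem:midpoint} shows that the local error is $O(h^{1+\theta})$. For (ii), take $\tau$ uniformly distributed. The terms with $F$ cancel and $\eta=\theta$, so the local error is $O(h^{2+\theta})$. In both cases,
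\[
P_{nh}f-Q_h^nf=\sum_{i=0}^{n-1}Q_h^i(P_h-Q_h)P_{(n-1-i)h}f .
\]
The functions $P_tf$ are bounded in $\cP^6_s$ by Lemma~\ref{lem:smooth}. Each $Q_h^i$ is an average of products as in Lemma~\ref{lem:stable}, with total time at most $(d+1)T$. Summing the $n\le T/h$ local errors proves the claim.
\qed\end{proof}

\begin{remark}
Lemma~\ref{lem:expand} with $m=2$ shows that the local error of $Q^{\mathrm{E}}_h$ is $\int_0^hF(r)\,\dd r-hF(h)+O(h^2)$. By the first case in the proof of Lemma~\ref{lem:midpoint}, the Euler splitting has order $\theta\in(0,1]$ under $(\mathrm{S}_4)$ and $(\mathrm{R}_\theta)$, for $f\in\cP^4_s$.
\end{remark}

\begin{remark}
One may prefer to split $\alpha_0$ from $A$, as in \cite{DT13}. Then $P^0_t$ is replaced by $U_t$, and the flow of $\alpha_0$ becomes one more factor in $N_h$. Theorem~\ref{thm:nv} and Theorem~\ref{thm:poisson} below hold for this variant. In the proofs, replace $(B_0,B_*,a)$ by $(0,B,\alpha)$, and treat the new factor in Lemma~\ref{lem:stable} as a noise step with $M_i=0$.
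\end{remark}

\section{Extrapolation}

For an integer $p\ge1$, the Richardson weights $c_m:=(-1)^{p-m}m^p/(m!\,(p-m)!)$ satisfy
\begin{equation}\label{eq:rich}
\sum_{m=1}^pc_m=1,\qquad\sum_{m=1}^pc_mm^{-l}=0\quad(1\le l<p).
\end{equation}
To use them, we need an expansion of the error in powers of $h$. On a fixed grid, every power costs one power of $A$. This cost disappears if the noise steps are triggered by a memoryless clock, because the scheme is then itself a semigroup in continuous time.

\begin{definition}[Poisson splitting scheme]
Let $t_1<\dots<t_N$ be the points in $[0,t]$ of a Poisson process with intensity $1/h$. We set
\[
\widehat P^h_t:=\E\bigl[P^0_{t_1}N_hP^0_{t_2-t_1}N_h\dotsm N_hP^0_{t-t_N}\bigr].
\]
\end{definition}

This is the semigroup of a Markov process which follows the drift equation and makes a noise step $N_h$ at each Poisson time. Since $\E[e^{CdhN}]=\exp(t(e^{Cdh}-1)/h)$, Lemma~\ref{lem:stable} gives
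\begin{equation}\label{eq:poisstable}
\widehat P^h_t\psi_{0,s}\le C\psi_{0,s}\qquad(t,h\le T).
\end{equation}

\begin{lemma}\label{lem:duhamel}
Assume $(\mathrm{S}_4)$, and let $D_h:=h^{-1}(N_h-I)-B_*$. For $f\in\cP^4_s$ and $t,h\le T$,
\[
\widehat P^h_tf-P_tf=\int_0^t\widehat P^h_rD_hP_{t-r}f\,\dd r .
\]
\end{lemma}
\begin{proof}
Fix $h$ and $x$, and put $\phi(r):=\widehat P^h_rP_{t-r}f(x)$. With $g_\delta:=P_{t-r-\delta}f$, we have $\phi(r+\delta)-\phi(r)=\widehat P^h_r(\widehat P^h_\delta-P_\delta)g_\delta(x)$. Condition on the number of Poisson points in $[0,\delta]$, and apply Lemma~\ref{lem:expand} to $P_\delta-P^0_\delta$. Up to $O(\delta^2)$ in the $\psi_{0,s+4}$-norm, with a constant depending on $h$, the function $(\widehat P^h_\delta-P_\delta)g_\delta$ equals
\[
\int_0^\delta\Bigl(h^{-1}\bigl(P^0_uN_hP^0_{\delta-u}-P^0_\delta\bigr)-U_uB_*U_{\delta-u}\Bigr)g_\delta\,\dd u .
\]
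The integrand is bounded in that norm, so $\phi$ is Lipschitz by \eqref{eq:poisstable}.

As $\delta\to0$, we have $g_\delta\to g_0$ pointwise, and the $g_\delta$ are bounded in $\cP^4_s$. Their first two directional derivatives are therefore uniform limits of difference quotients, and converge too. They are also locally equicontinuous. Hence the integrand tends pointwise to $D_hg_0$. By dominated convergence, the right derivative of $\phi$ at $r$ is $\widehat P^h_rD_hP_{t-r}f(x)$.
\qed\end{proof}

\begin{theorem}\label{thm:poisson}
Let $A$ generate an arbitrary strongly continuous semigroup, let $p\ge1$, and assume only $(\mathrm{S}_{4p})$. For $f\in\cP^{4p}_s$ and $t,h\le T$,
\[
\Bigl\lVert P_tf-\sum_{m=1}^pc_m\widehat P^{h/m}_tf\Bigr\rVert_{\psi_{0,s+4p}}\le Ch^p\nm{f}_{4p,s}.
\]
\end{theorem}
\begin{proof}
Let $h^{i+1}K_i$ be the part of degree $i+1$ in the formal series of $N_h$. It is a polynomial in $B_1,\dots,B_d$. For $i\ge1$ we have $2i+2\le4i$, so $K_i$ maps $\cP^{l+4i}_s$ boundedly to $\cP^l_{s+4i}$ whenever $l+4i\le4p$. Define
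\[
E_0(t):=P_t,\qquad E_l(t):=\sum_{i=1}^l\int_0^tE_{l-i}(r)K_iP_{t-r}\,\dd r .
\]
We prove by induction on $q=1,\dots,p$ that, for all $s\ge0$ and $t\le T$,
\begin{equation}\label{eq:poisexp}
\Bigl\lVert\widehat P^h_tf-\sum_{l<q}h^lE_l(t)f\Bigr\rVert_{\psi_{0,s+4q}}\le Ch^q\nm{f}_{4q,s}.
\end{equation}
Lemma~\ref{lem:expand} with $m=q+1$ gives $D_hg=\sum_{i=1}^{q-1}h^iK_ig+O(h^q)$ for $g\in\cP^{4q}_s$. By Lemmas~\ref{lem:smooth} and~\ref{lem:duhamel} and by \eqref{eq:poisstable},
\[
\widehat P^h_tf=P_tf+\sum_{i=1}^{q-1}h^i\int_0^t\widehat P^h_rK_iP_{t-r}f\,\dd r+O(h^q).
\]
For $q=1$ this is \eqref{eq:poisexp}. For $q>1$, the function $K_iP_{t-r}f$ is bounded in $\cP^{4(q-i)}_{s+4i}$. Apply \eqref{eq:poisexp} with $q-i$ in place of $q$ to it, and collect powers of $h$. The theorem follows from \eqref{eq:poisexp} with $q=p$ and from \eqref{eq:rich}.
\qed\end{proof}

\begin{remark}
The method uses on average $p(p+1)t/(2h)$ steps $N_{h/m}$. Its weights do not depend on $h$, so its Monte Carlo variance is bounded by \eqref{eq:poisstable}. Accuracy $\varepsilon$ therefore costs $O(\varepsilon^{-2-1/p})$ evaluations of the split flows, for every $x_0\in X$.
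\end{remark}

We turn to fixed grids. Let $\cS_\gamma$ be the space of smooth functions on $X_\gamma$ all of whose derivatives grow polynomially. A family in $\cS_\gamma$ is \emph{bounded} if for every $k$ there is an $s$ such that it is bounded in the norm $\nm{\cdot}_{k,s}$ formed on $X_\gamma$. The notation $O(h^\rho)$ in $\cS_\gamma$ refers to this notion.

\begin{theorem}\label{thm:grid}
Let $\theta>0$ and $p=\lceil\theta\rceil$, and assume $(\mathrm{R}^\infty_\theta)$. For $f\in\cS_0$ there are $s$ and $C_f$ such that, for all $n\ge1$,
\[
\Bigl\lVert P_Tf-\sum_{m=1}^pc_m\bigl(Q^{\mathrm{E}}_{T/(mn)}\bigr)^{mn}f\Bigr\rVert_{\psi_{\theta,s}}\le C_fn^{-\theta}.
\]
\end{theorem}
\begin{proof}
We follow the classical construction of global error expansions \cite{HL} and count powers of $A$. Write $Q_h=Q^{\mathrm{E}}_h$, $q=p-1$ and $\nu=\theta-q\in(0,1]$. All levels $\gamma$ below lie in $[0,\theta]$.

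\emph{Step 1: the semigroups.} By Lemma~\ref{lem:smooth} on $X_\gamma$, the operators $P_t$, $P^j_t$ and $U_t$ are bounded on $\cS_\gamma$, uniformly in $t\le T$. The operator $\cG g(x):=Dg(x)Ax+Bg(x)$ maps $\cS_\gamma$ to $\cS_{\gamma+1}$. For $g\in\cS_\gamma$, formulas \eqref{eq:holder} and \eqref{eq:ito} give
\begin{equation}\label{eq:frac}
P_hg-g=O(h^\nu)\quad\text{in $\cS_{\gamma+\nu}$.}
\end{equation}
A solution starting in $X_{\gamma+1}$ is a strong solution in $X_\gamma$. Hence It\^o's formula gives $P_hg=g+\int_0^hP_r\cG g\,\dd r$ on $X_{\gamma+1}$, and the semigroup property gives $P_r\cG g=\cG P_rg$ there. The same statements hold for $P^j_t$ and $U_t$ with their generators.

\emph{Step 2: the local error.} Call a family $F_h$ of operators \emph{regular} if it is uniformly bounded on each $\cS_\gamma$ and has the following expansion. There are differential operators $F_{(l)}$, bounded from $\cS_\gamma$ to $\cS_{\gamma+l}$, such that for every integer $0\le i\le q$ and $g$ bounded in $\cS_i$,
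\[
F_hg=\sum_{l=0}^{q-i}h^lF_{(l)}g+O(h^{\theta-i})\quad\text{in $\cS_\theta$.}
\]
By Taylor's formula and \eqref{eq:frac} applied to $\cG^{q-i}g\in\cS_q$, the family $P_{uh}$ is regular, uniformly in $u\in[0,1]$. So are $P^j_{uh}$, $U_{uh}$ and the constant families $B_j$. Products of regular families are regular, as one sees by expanding from the right, and so are integrals over $u$.

Substituting $r=uh$ in \eqref{eq:ito}, we find that $(P_h-U_h)/h$ and $(Q_h-U_h)/h$ are regular, both with leading coefficient $B$. Thus $F_h:=(Q_h-P_h)/h$ is regular with $F_{(0)}=0$.

\emph{Step 3: correctors.} For $0\le i\le q$, let $\cC_i$ be the class of curves $u\colon[0,T]\to\cS_i$ with the following properties for $0\le l\le q-i$. The time derivative $u^{(l)}$ exists on $X_{i+l}$ in the integrated sense, it is bounded in $\cS_{i+l}$, and $u^{(l)}(t+h)-u^{(l)}(t)=O(h^\nu)$ in $\cS_{i+l+\nu}$. Then $\cG$ and $\partial_t$ map $\cC_i$ to $\cC_{i+1}$, and $F_{(l)}$ maps $\cC_i$ to $\cC_{i+l}$.

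If $g\in\cC_i$ and $w\in\cS_i$, then $e(t):=P_tw+\int_0^tP_{t-r}g(r)\,\dd r$ lies in $\cC_i$. Indeed, the case $l=0$ follows from \eqref{eq:frac}, and the other cases follow from $e'=\cG e+g$. Furthermore, Taylor expansion of $g$ and regularity of $P$ give, in $\cS_\theta$,
\begin{align*}
e(t+h)-P_he(t)&=\int_0^hP_{h-r}g(t+r)\,\dd r\\
&=\sum_{l+l'\le q-i}\frac{h^{l+l'+1}}{(l+l'+1)!}\cG^lg^{(l')}(t)+O(h^{1+\theta-i}).
\end{align*}
Let $g_0=0$ and $e_0(t)=P_tf$. For $j=1,\dots,q$, define recursively
\[
g_j:=\sum_{i<j}\Bigl(F_{(j-i)}e_i-\sum_{l+l'=j-i}\frac{\cG^lg_i^{(l')}}{(j-i+1)!}\Bigr),\qquad e_j(t):=\int_0^tP_{t-r}g_j(r)\,\dd r .
\]
Both curves lie in $\cC_j$. Put $u_h:=\sum_{i=0}^qh^ie_i$. By the choice of the $g_j$, all explicit powers of $h$ cancel in
\[
u_h(t+h)-Q_hu_h(t)=\sum_{i=0}^qh^i\bigl(e_i(t+h)-P_he_i(t)-hF_he_i(t)\bigr),
\]
so this residual is $O(h^{1+\theta})$ in $\cS_\theta$. Since $u_h(0)=f$, telescoping and Lemma~\ref{lem:stable} give $\nm{Q_h^nf-u_h(T)}_{\psi_{\theta,s}}\le C_fh^\theta$ for $h=T/n$ and some $s$. Now apply \eqref{eq:rich}.
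\qed\end{proof}

\section{Order Barriers}

For the lower bounds it suffices to take $d=1$ and $T=1$. A \emph{word} is a finite sequence $w=(a_0,b_1,a_1,\dots,b_N,a_N)$ of nonnegative numbers. We write
\[
\Pi_w:=P^0_{a_0}P^1_{b_1}P^0_{a_1}\dotsm P^1_{b_N}P^0_{a_N},\qquad\bar a:=\sum_la_l,\qquad\bar b:=\sum_lb_l,
\]
and call $t_l:=a_0+\dots+a_{l-1}$, $1\le l\le N$, the \emph{nodes} of $w$.

\begin{definition}
A \emph{splitting method} is an operator $Q=\int\Pi_w\,\lambda(\dd w)$, where $\lambda$ is a finite signed measure on words with $\int\bar b\,\dd\lvert\lambda\rvert<\infty$. It has a \emph{fixed grid of size $n$} if, $\lvert\lambda\rvert$-almost everywhere, all nodes lie in a given set of at most $n$ points. It is \emph{positive of cost $n$} if $\lambda$ is a probability measure with $\int N\,\dd\lambda\le n$.
\end{definition}

No consistency condition is imposed. The steps may be nonuniform and arbitrarily correlated. All methods of the previous sections are covered, with $n$ proportional to $1/h$.

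Our counterexamples are linear. Let $A$ generate $S_t$ on a Hilbert space $Y$, and let $\Gamma\in L(Y)$. On $X=Y\oplus Y$, take the generator $A\oplus A$ and the coefficients
\[
\sigma_1(y,y')=(2\Gamma y',y),\qquad\alpha=\tfrac12\sigma_1^2=\Gamma\oplus\Gamma,
\]
so that $\alpha_0=0$. For $x_0=(y,0)$ and a linear functional $f$ of the first component,
\begin{equation}\label{eq:linear}
P_1f(x_0)=f(e^{A+\Gamma}y),\qquad\Pi_wf(x_0)=f(S_{a_N}e^{b_N\Gamma}\dotsm e^{b_1\Gamma}S_{a_0}y).
\end{equation}
We call such an equation \emph{$\theta$-admissible} if $\nm{S_t}\le Me^t$ and $\Gamma$ is bounded on $Y_\gamma$ for all $\gamma\in[0,\theta]$, with $\omega=2$. It then satisfies $(\mathrm{R}^\infty_\theta)$. In all our examples, $M$ and the bounds on $\Gamma$ depend on $\theta$ only, so the constants in our upper bounds are uniform over the examples. Complex spaces are regarded as real ones.

\begin{theorem}\label{thm:lowergrid}
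For every $\theta\ge0$ there is $c>0$ with the following properties.
\begin{enumerate}
\item For every method $Q$ with a fixed grid of size $n\ge1$, there are a finite dimensional $\theta$-admissible equation, an initial value with $\nm{x_0}_\theta\le1$ and a linear $f$ of norm one such that $\lvert P_1f(x_0)-Qf(x_0)\rvert\ge cn^{-\theta}$.
\item Given methods $Q_n$ with fixed grids of size $n$, there are a single equation, an $x_0\in X_\theta$ and a bounded linear $f$ such that $P_1f(x_0)-Q_nf(x_0)$ is not $O(n^{-\theta'})$ for any $\theta'>\theta$. The equation is $\gamma$-admissible for every $\gamma$, the group $S_t$ is unitary, and $A$ has a compact resolvent.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $J=2n$, and let $H$ be the complex Hilbert space with orthonormal basis $e_J,\dots,e_{2J-1}$. Set $R_te_j=e^{2\pi\ii jt}e_j$ and $v=J^{-1/2}\sum_je_j$. Let $\Theta$ be the orthogonal projection onto the complement of the complex span of the vectors $R_tv$, where $t$ runs through the grid. Its complex trace is at least $J-n=J/2$. Take
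\[
Y=H\oplus H,\qquad S_t=R_t\oplus R_t,\qquad\Gamma(y_1,y_2)=(0,\Theta y_1).
\]
All eigenvalues of $2-A$ have modulus between $6J$ and $14J$. Hence $\Gamma$ has norm at most $3^\gamma$ on $Y_\gamma$, and $y=(v,0)$ satisfies $\nm{y}_\theta\le(14J)^\theta$.

Let $f(y_1,y_2)=\operatorname{Re}\langle y_2,v\rangle$. By induction along a word, the state at a node $t$ is $(R_tv,0)$, and $\Gamma$ annihilates it. So $Qf(x_0)=0$ by \eqref{eq:linear}. On the other hand, $R_1=I$ and orthogonality of the exponentials give
\[
P_1f(x_0)=\int_0^1\langle\Theta R_tv,R_tv\rangle\,\dd t=\frac{\operatorname{tr}\Theta}{J}\ge\frac12 .
\]
It remains to divide $y$ by $(14J)^\theta$.

(ii) Take the orthogonal sum of the examples from (i) for $Q_{2^k}$, $k\ge1$, with initial values $y_k$, and let $y=\sum_kk^{-1}y_k\in Y_\theta$. The stated properties of the equation are clear from (i). Since $\Gamma S_t\Gamma=0$, the operator product in \eqref{eq:linear} has norm at most $1+\bar b$. Thus the error of $Q_{2^k}$ equals $f(\varepsilon_k)$ for a vector $\varepsilon_k\in Y$ that does not depend on $f$. Its $k$-th block shows that $\nm{\varepsilon_k}\ge ck^{-1}2^{-k\theta}$. The sequence $k^22^{k\theta}\varepsilon_k$ is therefore unbounded. By the uniform boundedness principle, some bounded linear $f$ is unbounded on it.
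\qed\end{proof}

For positive methods, the equation can be chosen before the method.

\begin{theorem}\label{thm:lowerpos}
For every $\theta\ge0$ there is $c>0$ with the following property. Let $\rho_1\ge\rho_2\ge\dots\ge0$ with $\sum_j\rho_j\le1$. There are a $\theta$-admissible equation with compact resolvent and pseudocontractive semigroup, an $x_0\in\bigcap_\gamma X_\gamma$ and a linear $f$ such that, for every integer $n\ge1$ and every positive method $Q$ of cost $n$,
\[
Qf(x_0)-P_1f(x_0)\ge c\bigl(n^{-2}+\rho_{8n}n^{-\theta}\bigr).
\]
The norms of $x_0$ and $f$ do not depend on $(\rho_j)$.
\end{theorem}

\begin{remark}
Taking $\rho_j=1/(8n)$ for $j\le8n$ and $\rho_j=0$ otherwise gives the lower bound $cn^{-\min(1+\theta,2)}$, which matches Theorem~\ref{thm:nv}(ii). Taking $\rho_j$ proportional to $1/(j\log^2(j+1))$ gives a single equation on which every positive method of cost $n$ has error at least $c\bigl(n^{-2}+n^{-1-\theta}\log^{-2}(n+1)\bigr)$, for all $n$. The case $\theta=0$ shows that the signs in Theorem~\ref{thm:poisson} cannot be avoided for $p\ge2$.
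\end{remark}

\begin{proof}
Let $Y=\R^6\oplus\ell^2(\mathbb{N};\mathbb{C})\oplus\R$, with elements $(u,z,\zeta)$ and $u=(u_0,\dots,u_5)$. Define
\begin{align*}
A(u,z,\zeta)&=\bigl((0,0,0,-u_0,-2u_3,u_4),\ (2\pi\ii jz_j)_{j\ge1},\ 0\bigr),\\
\Gamma(u,z,\zeta)&=\Bigl((0,u_0,2u_1,u_0,2u_3,0),\ (j^{-\theta}\sqrt{\rho_j}\,u_0)_{j\ge1},\ \sum_j\sqrt{\rho_j}\operatorname{Re}z_j\Bigr).
\end{align*}
As $\lvert2-2\pi\ii j\rvert\le7j$, the operator $\Gamma$ is bounded on $Y_\gamma$ for $\gamma\le\theta$, uniformly in $(\rho_j)$. Start with $u_0=1$ and all other coordinates zero, and let
\[
f=(u_2-2u_1+u_0)+u_4+u_5+2\zeta .
\]

Along a word, $u_0=1$ and $u_1$ is the noise time used so far, with $u_2=u_1^2$. The coordinate $u_3$ is the noise time minus the drift time, with $u_4=u_3^2$. Finally, $u_5$ is the integral of $u_3^2$ with respect to the drift time; denote its final value by $I_w$.

Just before the $l$-th noise step, $z_j=j^{-\theta}\sqrt{\rho_j}\sum_{l'<l}b_{l'}e^{2\pi\ii j(t_l-t_{l'})}$. This step adds $\sum_j\bigl(b_l\sqrt{\rho_j}\operatorname{Re}z_j+\frac12b_l^2\rho_jj^{-\theta}\bigr)$ to $\zeta$. With $m_j:=\sum_lb_le^{2\pi\ii jt_l}$, we obtain
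\begin{equation}\label{eq:squares}
\Pi_wf(x_0)=(\bar b-1)^2+(\bar b-\bar a)^2+I_w+\sum_{j\ge1}\rho_jj^{-\theta}\lvert m_j\rvert^2 .
\end{equation}
For the exact solution, $u_1(t)=t$ and $u_3=u_4=u_5=0$, and $m_j$ is replaced by $\int_0^1e^{2\pi\ii jt}\dd t=0$. Hence $P_1f(x_0)=0$, and the error is the $\lambda$-expectation of \eqref{eq:squares}, in which every term is nonnegative.

If the error is at least $1/16$, there is nothing to prove. Otherwise the first two terms give
\[
\E[\bar b]\ge\tfrac34,\qquad\E[\bar b^2]\le\tfrac{25}{16},\qquad\E[\bar a]\ge\tfrac12 .
\]
During a drift step, $u_3$ has slope $-1$. So $I_w\ge\frac1{12}\sum_la_l^3\ge\bar a^3/(12(N+1)^2)$, and H\"older's inequality yields
\[
\E[I_w]\ge\frac{\E[\bar a]^3}{12\,\E[N+1]^2}\ge\frac1{96(n+1)^2}.
\]

For the last term in \eqref{eq:squares} we use the Fej\'er kernel, as in Cassels' bound for power sums \cite[Chapter~5]{Montgomery}. With $J=8n$, the kernel $\Phi(t)=\sum_{\lvert j\rvert<J}(1-\lvert j\rvert/J)e^{2\pi\ii jt}$ is nonnegative and $\Phi(0)=J$. As the $b_l$ are nonnegative,
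\[
\bar b^2+2\sum_{j=1}^{J-1}\lvert m_j\rvert^2\ge\sum_{l,l'}b_lb_{l'}\Phi(t_l-t_{l'})\ge J\sum_lb_l^2\ge\frac{J\bar b^2}{N},
\]
where $0/0:=0$. By the Cauchy-Schwarz inequality, $\E[\bar b^2/N]\ge\E[\bar b]^2/\E[N]\ge9/(16n)$. Hence $2\sum_{j=1}^{J-1}\E[\lvert m_j\rvert^2]\ge\frac92-\frac{25}{16}>2$. The last term in \eqref{eq:squares} thus has expectation at least $\rho_{8n}(8n)^{-\theta}$.
\qed\end{proof}

\section{An Example: The Heath-Jarrow-Morton Equation}

For $\kappa>0$, let $X$ be the space of forward curves of \cite[Chapter~5]{Filipovic}, with norm
\[
\nm{r}^2=\lvert r(0)\rvert^2+\int_0^\infty\lvert r'(\xi)\rvert^2e^{\kappa\xi}\,\dd\xi .
\]
Let $X^0$ be the closed subspace of curves vanishing at infinity, and let $A=\dd/\dd\xi$ generate the shift semigroup. Given volatilities $\sigma_j\colon X\to X^0$, the HJM drift is $\alpha=\sum_j\mathfrak{b}(\sigma_j,\sigma_j)$, where $\mathfrak{b}(v,w)(\xi):=v(\xi)\int_0^\xi w$. We write $\mathrm{C}^k_b$ for maps that are bounded together with their continuous derivatives up to order $k$.

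\begin{corollary}
Let $\sigma_j\in\mathrm{C}^k_b(X;X^0)$ and $f\in\cP^k_s$.
\begin{enumerate}
\item For every initial curve in $X$, the scheme $Q^{\mathrm{R}}$ has weak order one if $k\ge6$, and the extrapolated Poisson splitting has weak order $p$ if $k\ge4p$.
\item If $k\ge6$ and $\sigma_j\in\mathrm{C}^2_b(\dom A^\ell;\dom A^\ell)$ for $\ell=1,2$, then $Q^{\mathrm{NV}}$ has weak order two for every initial curve in $\dom A^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $w\in X^0$ we have $\lvert w(\xi)\rvert\le\kappa^{-1/2}e^{-\kappa\xi/2}\nm{w}$. Together with $\mathfrak{b}(v,w)'=v'\int_0^\cdot w+vw$, this shows that $\mathfrak{b}$ is a bounded bilinear map $X^0\times X^0\to X^0$. Hence $(\mathrm{S}_k)$ holds, and (i) follows from Theorems~\ref{thm:nv}(ii) and~\ref{thm:poisson}.

Pointwise multiplication is bounded on $X$, the operator $A$ maps $\dom A$ into $X^0$, and $A\mathfrak{b}(v,w)=\mathfrak{b}(Av,w)+vw$. So $\mathfrak{b}$ is bounded on $X^0\cap\dom A^\ell$ for $\ell=1,2$. Therefore $\alpha$, $\alpha_0$ and $\sigma_j$ are Lipschitz on $\dom A^\ell$, which is $(\mathrm{R}_2)$, and Theorem~\ref{thm:nv}(i) gives (ii).
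\qed\end{proof}

In \cite[Section~8]{DT10}, the curves must also lie in a second space with a larger exponent than $\kappa$, in order to obtain a compact embedding. This is no longer needed, and part (i) admits initial curves and volatility curves with kinks.

\end{document}
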